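\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}
\begin{document}

\title{\textbf{The $A_{\alpha}$-spectral Tur\'{a}n theorem\\ from $r$ eigenequations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $K_{r+1}$-free graph of order $n$, let $0\leq\alpha<1$, and let
$A_{\alpha}(G):=\alpha D(G)+(1-\alpha)A(G)$. Nikiforov proved that the largest
eigenvalue of $A_{\alpha}(G)$ is maximized precisely by the Tur\'{a}n graph if
$\alpha<1-1/r$, by a complete split graph if $\alpha>1-1/r$, and by all
complete $r$-partite graphs if $\alpha=1-1/r$.

This note gives a short direct proof of the whole theorem, including the cases
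of equality. The bound is obtained by adding up estimates from the
eigenequations of $r$ greedily chosen vertices. No symmetrization is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A(G)$ and $D(G)$ denote the adjacency matrix and the diagonal degree
matrix of a graph $G$. In \cite{Nik17}, Nikiforov introduced the matrices
\[
A_{\alpha}(G):=\alpha D(G)+(1-\alpha)A(G)
\]
and found, for each $\alpha\in[0,1)$, the $K_{r+1}$-free graphs of order $n$
that maximize the largest eigenvalue of $A_{\alpha}(G)$ (Theorem \ref{tTur}
below). The case $\alpha=0$ is the spectral Tur\'{a}n theorem of Guiduli
\cite{Gui96} and Nikiforov \cite{Nik07}; see \cite{LiPe23} for another proof
and \cite{LiNi26} for a local strengthening. The case $\alpha=1/2$, which
corresponds to the signless Laplacian, is due to He, Jin and Zhang
\cite{HJZ13}.

The proof in \cite{Nik17} starts from an extremal graph and its positive
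eigenvector. It rebuilds the graph one coclique at a time, comparing quadratic
forms at each step, and concludes that the graph is complete $r$-partite. A
separate theorem then compares the complete $r$-partite graphs. Recently, Liu
and Shan \cite{LiSh26} carried out the first stage by Zykov symmetrization,
for $r\geq3$ and $0<\alpha<1$, in the wider setting of clique tensors.

Here we dispense with that stage. The graph is never modified, and it is not
assumed to be extremal or connected. We observe that \emph{a single
eigenequation bounds the total eigenvector weight of a set of vertices in
terms of the size of the set}, provided that a heaviest vertex of the set has
no neighbor in it. Edges elsewhere in the set do no harm. A $K_{r+1}$-free
graph splits into $r$ such sets, and the theorem follows by adding the $r$
bounds. The only spectral fact required is the existence of a nonnegative
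eigenvector to the largest eigenvalue.

Two ingredients are borrowed. The partition in Lemma \ref{lpart} is that of
Erd\H{o}s's proof of Tur\'{a}n's theorem \cite{Erd70} (see also \cite{Bon83}
and \cite{Fur15}), with eigenvector entries in place of degrees. Choosing
vertices by their entries goes back to \cite{Gui96}, and it also drives the
symmetrization in \cite{Nik17}. The sum in Lemma \ref{lsize} comes from the
characteristic equation of complete multipartite graphs, which is classical
for $\alpha=0$ (\cite{CDS80}, p.~74). In \cite{Nik17} this sum is optimized by
concavity and by convexity, and we condense these two arguments into one
identity.

Section \ref{snot} fixes the notation, Section \ref{scl} contains the theorem
and its proof, and Section \ref{scon} records a by-product of the argument.

\section{\label{snot}Notation and preliminaries}

Throughout, $0\leq\alpha<1$ and $\beta:=1-\alpha$. We write:

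- $\lambda(M)$ for the largest eigenvalue of a real symmetric matrix $M$;

- $V$ for the vertex set of $G$, and $\Gamma(v)$ for the set of neighbors of $v$;

- $T_{r}(n)$ for the complete $r$-partite graph of order $n$ whose part sizes
differ by at most one;

- $S_{n,r-1}$ for the complete $r$-partite graph with part sizes
$1,\ldots,1,n-r+1$.\medskip

The parts of a complete $r$-partite graph are nonempty, so these definitions
assume $n\geq r$. For $n<r$, both $T_{r}(n)$ and $S_{n,r-1}$ stand for $K_{n}$.

Since $A_{\alpha}(G)$ is symmetric and nonnegative, $\lambda:=\lambda
(A_{\alpha}(G))$ has a nonnegative eigenvector $\mathbf{x}$: take the absolute
values of the entries of a unit vector that maximizes the quadratic form. We
call $x_{v}$ the \emph{weight} of $v$. The eigenequation of $v$ is
\begin{equation}
\lambda x_{v}=\sum_{u\in\Gamma(v)}\left(\alpha x_{v}+\beta x_{u}\right).
\label{eeq}
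\end{equation}

\section{\label{scl}Clique number and $\lambda(A_{\alpha}(G))$}

The following is Theorem 27 of \cite{Nik17}.

\begin{theorem}
\label{tTur}Let $r\geq2$, and let $G$ be a $K_{r+1}$-free graph of order $n$.

(i) If $0\leq\alpha<1-1/r$, then $\lambda(A_{\alpha}(G))<\lambda(A_{\alpha
}(T_{r}(n)))$, unless $G=T_{r}(n)$.

(ii) If $1-1/r<\alpha<1$, then $\lambda(A_{\alpha}(G))<\lambda(A_{\alpha
}(S_{n,r-1}))$, unless $G=S_{n,r-1}$.

(iii) If $\alpha=1-1/r$, then $\lambda(A_{\alpha}(G))\leq(1-1/r)n$, and
equality holds exactly when $G$ is complete $r$-partite.
\end{theorem}

We may assume that $n\geq r$. Indeed, $n=1$ is trivial, and if $2\leq n<r$,
then the theorem with $n$ in place of $r$ shows that $K_{n}$ is the unique
maximizer, with value $n-1<(1-1/r)n$.

\subsection{Two elementary lemmas}

Neither lemma involves eigenvalues.

\begin{lemma}
\label{lpart}Let $G$ be a $K_{r+1}$-free graph of order $n\geq r$ with real
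vertex weights. Then $V$ can be partitioned into sets $V_{1},\ldots,V_{r}$ so
that each $V_{i}$ contains a vertex $v_{i}$ that has maximum weight in $V_{i}$
and has no neighbor in $V_{i}$.
\end{lemma}

\begin{proof}
Scan the vertices in order of nonincreasing weight, and select a vertex
whenever it is adjacent to all vertices selected before it. The selected
vertices form a clique, so there are at most $r$ of them. Every other vertex
has a selected nonneighbor of at least its own weight. Select further vertices
arbitrarily until there are exactly $r$, say $v_{1},\ldots,v_{r}$. Put $v_{i}$
in $V_{i}$, and put each remaining vertex in the set of one such nonneighbor.
\end{proof}

The cases (i), (ii), (iii) in the next lemma are those of Theorem \ref{tTur}.
They amount to $\beta r>1$, $\beta r<1$, and $\beta r=1$, respectively.

\begin{lemma}
\label{lsize}Let $n\geq r\geq2$. There is a number $\mu>-\alpha$ such that all
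positive integers $n_{1},\ldots,n_{r}$ with sum $n$ satisfy
\begin{equation}
\sum_{i=1}^{r}\frac{\beta n_{i}}{\mu+n_{i}}\leq1. \label{size}
\end{equation}
Equality holds exactly for the part sizes of $T_{r}(n)$ in case (i), and
exactly for those of $S_{n,r-1}$ in case (ii). In case (iii), $\mu=0$ and
equality always holds.
\end{lemma}

\begin{proof}
Case (iii) is obvious. Otherwise, let $t_{1},\ldots,t_{r}$ be the part sizes
of $T_{r}(n)$ in case (i) and of $S_{n,r-1}$ in case (ii), and set
$F(z):=\sum_{i}\beta t_{i}/(z+t_{i})$ for $z>-1$. Note that $F(0)=\beta r$.

In case (i), $F(0)>1$ and $F(z)\rightarrow0$ as $z\rightarrow\infty$, so
$F(\mu)=1$ for some $\mu>0$. Set $a:=\lfloor n/r\rfloor$ and $b:=a+1$. No
$n_{i}$ lies strictly between $a$ and $b$.

In case (ii), $F(0)<1<F(-\alpha)$, as a term with $t_{i}=1$ already
contributes $1$ to $F(-\alpha)$. So $F(\mu)=1$ for some $\mu\in(-\alpha,0)$.
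Set $a:=1$ and $b:=n-r+1$. Every $n_{i}$ lies in $[a,b]$.

In both cases $\mu(n_{i}-a)(n_{i}-b)\geq0$ for all $i$. Now sum the identity
\[
\frac{t}{\mu+t}=\frac{ab+\mu t}{(\mu+a)(\mu+b)}-\frac{\mu(t-a)(t-b)}
{(\mu+a)(\mu+b)(\mu+t)}
\]
over $t=n_{1},\ldots,n_{r}$. The first fraction on the right is linear in $t$,
so its sum is the same for all $n_{1},\ldots,n_{r}$ with sum $n$. The second
is nonnegative and vanishes exactly when $t\in\{a,b\}$. Hence the left side of
(\ref{size}) is largest exactly when all $n_{i}\in\{a,b\}$, that is, when the
$n_{i}$ are the $t_{i}$ in some order. Its value is then $F(\mu)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{tTur}}

Take $\mu$ from Lemma \ref{lsize}, and call a complete $r$-partite graph of
order $n$ \emph{tight} if its part sizes give equality in (\ref{size}). By
that lemma, it suffices to show that $\lambda:=\lambda(A_{\alpha}(G))$ is at
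most $\alpha n+\mu$, with equality if and only if $G$ is tight.\medskip

\textbf{The bound.} Suppose that $\lambda\geq\alpha n+\mu$. We shall show that
$\lambda=\alpha n+\mu$ and that $G$ is tight. Let $\mathbf{x}$ be a
nonnegative eigenvector to $\lambda$ whose entries sum to $1$. Take $V_{i}$
and $v_{i}$ from Lemma \ref{lpart}, and let $n_{i}$ and $s_{i}$ be the size
and the total weight of $V_{i}$. As $\Gamma(v_{i})\subseteq V\setminus V_{i}$,
equation (\ref{eeq}) gives
\begin{equation}
(\alpha n+\mu)x_{v_{i}}\leq\lambda x_{v_{i}}\leq\alpha(n-n_{i})x_{v_{i}}
+\beta(1-s_{i}). \label{in1}
\end{equation}
Rearranging, and using $\mu+\alpha n_{i}>0$ and $x_{v_{i}}\geq s_{i}/n_{i}$,
we get
\begin{equation}
\beta\geq(\mu+\alpha n_{i})x_{v_{i}}+\beta s_{i}\geq(\mu+n_{i})\frac{s_{i}
}{n_{i}}. \label{in2}
\end{equation}
Therefore, by (\ref{size}),
\[
1=\sum_{i=1}^{r}s_{i}\leq\sum_{i=1}^{r}\frac{\beta n_{i}}{\mu+n_{i}}\leq1,
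\]
and so equality holds throughout (\ref{size}), (\ref{in1}), and (\ref{in2}).
By (\ref{in2}), $\mathbf{x}$ is constant and positive on each $V_{i}$. Then
(\ref{in1}) gives $\lambda=\alpha n+\mu$ and $\Gamma(v_{i})=V\setminus V_{i}$
for each $i$.\medskip

\textbf{The graph is tight.} An edge within $V_{i}$ would form a $K_{r+1}$
with the vertices $v_{j}$, $j\neq i$, so $V_{i}$ spans no edge. Since its
vertices have equal weights, any of them can serve as $v_{i}$ above, and so
each is adjacent to all of $V\setminus V_{i}$. Thus $G$ is complete
$r$-partite, and it is tight because equality holds in (\ref{size}).\medskip

\textbf{Tight graphs attain the bound.} Let $G$ be tight, with part sizes
$n_{1},\ldots,n_{r}$, and set $y_{v}:=\beta/(\mu+n_{i})$ for $v$ in the $i$th
part. These entries sum to $1$, and so
\[
(A_{\alpha}(G)\mathbf{y})_{v}=\alpha(n-n_{i})y_{v}+\beta(1-n_{i}y_{v})=(\alpha
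n-n_{i})y_{v}+\beta=(\alpha n+\mu)y_{v}.
\]
Hence $\lambda\geq\alpha n+\mu$, and equality follows from the bound.
\hfill$\Box$

\section{\label{scon}Concluding remarks}

In deriving $\lambda=\alpha n+\mu$, we used the absence of $K_{r+1}$ only to
know that the scan in Lemma \ref{lpart} selects at most $r$ vertices. So the
proof also locates the clique. Let $G$ be any graph of order $n\geq r$ for
which $\lambda(A_{\alpha}(G))$ exceeds the bound in Theorem \ref{tTur}. Then
the scan, run on any nonnegative eigenvector to $\lambda(A_{\alpha}(G))$ and
with ties broken arbitrarily, selects a clique of at least $r+1$ vertices.
This is in the spirit of Bondy's theorem on the neighborhood of a vertex of
maximum degree \cite{Bon83}, and of its analogue for $\lambda(A(G))$ due to
Liu and Ning \cite{LiNi26}.

\end{document}
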